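# Counting without a seed: two-handed self-assembly of squares and cubes at temperature 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tile complexity in the three-dimensional two-handed assembly model (2HAM) at temperature 1, where there is neither a seed nor cooperative binding. With a seed, three-dimensional temperature-1 systems build $n\times n$ squares from $O(\log n/\log\log n)$ tile types, but these constructions depend on growth starting at the right tile. Whether any efficient construction exists without a seed has remained open. We show that $O(\log n)$ tile types uniquely assemble the shape of a solid $n\times n$ square of constant thickness, and that of a solid $n\times n\times n$ cube. Every producible assembly grows into the target, so there is no junk. We also show that any planar shape described by a program of length $s$ running in space $s$ can be assembled from $O(s)$ tile types, up to scaling and $O(s)$ hidden cavities. In contrast, if the terminal assembly itself must be unique, and not only its shape, then the tile complexity of the square is $\Theta(n)$, however many layers are allowed.

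## 1 Introduction

In algorithmic self-assembly, a few kinds of simple components build a large structure by carrying out a computation as they bind. The standard setting is Winfree's abstract Tile Assembly Model (aTAM) [14], in which tiles attach one at a time to a designated seed. The standard benchmark is the number of tile types needed for an $n\times n$ square, which is $\Theta(\log n/\log\log n)$ for almost all $n$ [1, 11]. The constructions behind this bound rely on two assumptions that are hard to enforce in the laboratory. Binding must be *cooperative*, so that a tile can wait for two matching neighbors, and growth must start *only at the seed*.

Either assumption can be dropped on its own. Cannon et al. [2] simulated seeded systems in the seedless two-handed model (2HAM), using cooperation to suppress unwanted growth, and at high temperatures $O(\log^* n)$ tile types suffice for a square in that model [12]. Cook, Fu and Schweller [3] kept the seed and removed cooperation, working at *temperature 1* in three dimensions, where a path of tiles can read a bit by being blocked. They built squares from $O(\log n)$ tile types, and Furcy, Micka and Summers [5] improved this to $O(\log n/\log\log n)$.

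Both of the last two papers ask about removing the seed as well. Cook, Fu and Schweller list multiple nucleation at temperature 1 among their open directions, and suggest making unseeded growth self-destruct with high probability. Furcy, Micka and Summers propose the two-handed tile complexity of the three-dimensional square as a subject for future work. To our knowledge, the best published bound at temperature 1 is still the $2n-1$ of the comb in [11]. Linear lower bounds are known for seeded systems that are mismatch-free [9] or planar and directed [7], and Winslow [15] described the structure of planar, mismatch-free, directed two-handed systems.

This paper shows that both assumptions can be dropped at once, and that the answer depends on what is required to be unique. If all terminal assemblies must have the same shape, then $O(\log n)$ tile types suffice. If they must agree tile for tile, then $\Theta(n)$ are necessary and sufficient.

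We begin by defining the model. We then state our results and outline the construction. Two supporting sections follow: one builds a closed ring of tiles that can start growing anywhere, and the other gives a counter to steer it. Finally we join rings into squares and cubes. The Appendix treats general shapes and proves the lower bound.

## 2 Preliminaries

We write $[n]=\{0,\dots,n-1\}$ and call the points of $\mathbb Z^3$ *cells*.

**Tiles and assemblies.** A *tile type* is a unit cube, each face of which may carry a *glue* label. Tiles are translated but not rotated. Two tiles in adjacent cells *bind* if their abutting faces have equal glues. Mismatches are allowed. An *assembly* over a finite tile set $T$ is a finite nonempty set of tiles in distinct cells whose binding graph is connected. Its *shape* is the set of cells it occupies.

**Two-handed assembly.** In the 2HAM at temperature 1, single tiles are producible, and two producible assemblies may combine whenever they can be placed without overlap so that some two of their tiles bind. Adding tiles along a spanning tree shows that every assembly is producible (see [15]). An assembly is *terminal* if nothing can combine with it, which holds exactly when no single tile can attach to it.

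We say that $T$ *uniquely assembles the shape* $S$ if every assembly is contained in a terminal assembly and every terminal assembly occupies a translate of $S$. If moreover there is only one terminal assembly up to translation, then $T$ is *directed*.

**Marked shapes.** An *outer face* of a finite set $S\subset\mathbb Z^3$ is a face between a cell of $S$ and a cell outside $S$. A *marked shape* has labels, called *marks*, on some outer faces, with each label facing in only one direction. A tile set *builds* a marked shape $S$ *with at most $e$ cavities* if every assembly is contained in a terminal one, and every terminal assembly, suitably translated,

1. occupies $S$ except for at most $e$ cells, none of which has an outer face, and
2. carries the marks as glues on the marked faces and nowhere else.

When $e=0$ we simply say that it builds $S$.

## 3 Geometric Reading, Rings, and Seedless Counting

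### 3.1 Main results

All results concern the three-dimensional 2HAM at temperature 1. The first three are positive and the last is negative.

The first theorem says that squares can be assembled efficiently in a bounded number of layers.

**Theorem 1.** *There is a constant $h$ such that, for every $n\ge2$, some tile set with $O(\log n)$ types uniquely assembles the shape $[n]^2\times[h]$.*

The same holds for cubes.

**Theorem 2.** *For every $n\ge 2$, some tile set with $O(\log n)$ types uniquely assembles the shape $[n]^3$.*

Up to renaming glues, there are only $2^{O(N\log N)}$ tile sets with $N$ types. So, as in [11], both shapes need $\Omega(\log n/\log\log n)$ types for almost all $n$. We do not close this gap of $\log\log n$, and our $h$ is much larger than the two layers used in [3, 5].

The next theorem shows that seedless growth can be driven by an arbitrary space-bounded computation. It is a seedless counterpart of [6, 13], with space-bounded rather than plain Kolmogorov complexity. Fix a universal Turing machine. For $S\subset\mathbb Z^2$, let $S^{(m)}$ be $S$ with each cell replaced by an $m\times m$ square.

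**Theorem 3.** *Let $S\subseteq[2^s]^2$ be nonempty and connected, and suppose that a program of length at most $s$ decides membership in $S$ in space $s$. Then for some $m=2^{O(s)}$ there is a set $S^*$ with*
$$S^{(m)}\times\{0\}\subseteq S^*\subseteq S^{(m)}\times[O(s)]$$
*that is built, with $O(s)$ cavities, by a tile set with $O(s)$ types.*

In these constructions, different terminal assemblies contain different tiles. Our negative result shows that this cannot be avoided.

**Theorem 4.** *Let $T$ be directed, with a terminal assembly whose shape $S$ satisfies $[n]^2\times\{0\}\subseteq S\subseteq[n]^2\times\mathbb Z$. Then $|T|>n/2$.*

The comb of [11], a row of $n$ types each starting the same column of $n-1$ further types, is directed. So the two-handed tile complexity defined in [5], where unique production means directedness, is $\Theta(n)$ at temperature 1.

### 3.2 Reading gadgets overview

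We use the zig-zag paths and the reading by blocking of [3], in the form with a single unblocked choice that appears in [5]. A symbol is stored in a group of cells called *rails*, one for each possible value. The writer passes through all rails but one. The reader later tries them all, and only the attempt through the free rail continues.

Without a seed, a reader may grow before its writer. It can then occupy every rail, after which no writer can pass. So the missing part of a computation cannot be relied on to grow backward.

### 3.3 Rings

We therefore close the zig-zag path into a *ring*, so that forward growth from any tile comes around to the missing part. The returning path may be blocked shortly before its starting point. To cover the remainder, each gadget also tries to fill the region of the gadget about two rows behind it with inert tiles. This has an effect only where the path has not yet been.

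The difficulty lies where the returning path meets these inert tiles. The last symbols it writes are never read, so their free rails would stay empty. The inert tiles must fill those rails and no others, although they may be placed long before the symbols are written. The starting tile must thus predict the symbols, and the counter that steers the path must make the prediction come true.

### 3.4 Joining shapes

Rings will give us long bars, which we combine with the following lemma.

**Lemma 1.** *Let $T_0$ build $S_0$ with at most $e$ cavities, and let $T_1$ build $S_1$. Suppose that their only common glue is a mark $g$, which occurs exactly once on $S_1$ and faces in opposite directions on the two shapes. Place a copy of $S_1$ against each $g$-face of $S_0$ so that the marks meet. Suppose that $S_0$ and these copies are pairwise disjoint, and that all other marks stay on outer faces. Then $T_0\cup T_1$ builds their union, with those other marks and at most $e$ cavities.*

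*Proof.* Cut all $g$-bonds of an assembly $\alpha$. Each piece is an assembly over $T_0$ or over $T_1$. A $T_1$-piece has at most one $g$-face, so there is at most one $T_0$-piece. If there is none, then $\alpha$ has bounded size and is not terminal, since either it is incomplete or it exposes $g$.

Otherwise let $\beta$ be the $T_0$-piece. However we extend $\beta$ to a terminal assembly over $T_0$, it lies in a translate of $S_0$, and each $T_1$-piece lies in the copy of $S_1$ at the face to which it is bound. So $\alpha$ has bounded size, and a tile that can attach to a piece within its own tile set is not obstructed by any other piece. Hence if $\alpha$ is terminal, every piece is terminal for its own tile set and every $g$-face of $\beta$ carries a piece. ∎

## 4 Ring Construction

### 4.1 Sites and their gadgets

Fix a finite alphabet $\Gamma$. A *ring* is given by a self-avoiding closed walk of length $M\ge8$ in the $xz$-grid and an integer $k\ge7$. Note that $M$ is even. Over the $i$th vertex of the walk stands *row* $i$, which consists of $k$ *sites*, at heights $y\in[k]$.

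We number the sites in zig-zag order modulo $L=Mk$. For $j\in[k]$, site $t=ik+j$ lies in row $i$, at height $j$ if $i$ is even and at height $k-1-j$ if $i$ is odd. We call $j$ its *step*. Its *source* is
$$r(t)=t-2j-1,$$
the site at the same height in the previous row, and $t$ is the *reader* of $r(t)$. Thus $1\le t-r(t)\le 2k-1$. We put $\Delta=2k+2$.

Each site is expanded into a $c\times c\times c$ *block* of cells, for a constant $c$. Block $t$ contains a cell $H_t$, its *hub*, and one cell for each $a\in\Gamma$, its *rail* $a$. Site $t$ has the following *wires*, which are paths of cells.

- A *writing wire* leaves $H_{t-1}$. For each rail of the reader of $t$ in turn, it splits into two branches that then rejoin. One branch passes through that rail and the other avoids it.
- The wire then splits, as a binary tree, into one *arm* for each $a\in\Gamma$. Arm $a$ passes through rail $a$ of site $t$. A second binary tree joins the arms into a wire that ends at $H_t$.
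- A separate *tail* leads from block $t$ to $H_{t-\Delta}$.

The cells in the first two items, other than hubs and rails, form the *track* of $t$.

Each row has a list of *features*: its parity, the direction to the next row, and a bounded number of further bits. We allow blocks to be lengthened outward by a bounded amount and to carry marks. Both must be determined by the step of the site and the features of its row. The union of the blocks is the marked shape of the ring.

**Lemma 2.** *For a suitable $c$ depending only on $|\Gamma|$, we can draw the wires and give each site a set of cells, its* body, *such that the following hold.*

1. *The hubs, rails, tracks and bodies partition the ring. Every cell of block $t$ with an outer face belongs to the body of $t$.*
2. *The body of $t$ is connected. It is adjacent to $H_t$, to $H_{t-\Delta}$, to every cell of the track of $t$, and to every rail of $t$ and of its reader.*
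3. *Let the* plan *of $t$ record, relative to $H_t$, its wires, its body, its marks, and the hubs and rails these meet. The plan has bounded size, and is determined by the step of $t$ and the features of the rows within distance 10 of its row.*

*Proof.* Send each wire through a chain of at most five blocks, first across rows at constant height and then along the last row. For a site in row $i$ this uses only rows $i-3,\dots,i+1$, and boundedly many wires meet any block. Where a wire crosses a face between blocks, give it a crossing point from a fixed finite set. The point depends only on the role of the crossing and the position of the wire's site relative to that face.

Inside each block we must now draw a graph of bounded size, with prescribed ends and with disjoint edges made of axis-parallel segments. We require the two wires through a rail to cross at right angles. At a hub, we require the two tracks to be collinear and the tail to be perpendicular to them. In three dimensions such a drawing always exists, for instance with each edge routed in its own plane. Only finitely many such drawing problems occur. Fix a solution to each, and refine the grid until unrelated wires and junctions are far from each other and from all outer faces. This fixes $c$.

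The body of $t$ receives the tail of $t$ without its final hub. It also receives a sleeve, consisting of the non-wire cells within $\ell_\infty$-distance 2 of its track. Sleeves of different sites meet only in the $5\times5\times5$ cubes centered at rails and hubs, whose non-wire cells we divide as follows. At a rail, those strictly on one side of the plane of the two wires go to the writing site and the rest go to the reading site. At $H_t$, those strictly ahead of the hub go to $t+1$ and the rest go to $t$. Every remaining cell goes to the site of its block. Removing thin, well-separated tubes leaves a block connected, so (1) and (2) hold. All choices were local, which gives (3). ∎

### 4.2 Controllers

A *controller* is a finite set of states $Q$ with a transition function $\delta:Q\times\Gamma\to Q$. Each state $q$ has

- a step $j(q)\in[k]$, which every transition increases by 1 modulo $k$;
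- a symbol $\mathrm{out}(q)$, to be written by the next site;
- three plans, called its *own*, *next* and *old* plan;
- optionally, a symbol $\mathrm{hint}(q)$.

A *run* is a sequence $q_0,a_1,q_1,a_2,\dots$ with $q_n=\delta(q_{n-1},a_n)$. The state $q_0$ is arbitrary. The run is *faithful* if
$$a_n=\mathrm{out}(q_{m-1})\qquad\text{whenever } m=n-2j(q_n)-1\ge1 .$$
In words, the run reads back whatever it wrote itself, and reads arbitrary symbols elsewhere. Every finite faithful run extends to an infinite one.

The controller is *stable* for a ring if every infinite faithful run has an offset $t_0$ such that, for all $n\ge0$, the state $q_n$ has the step of site $t_0+n$, and its three plans are those of sites $t_0+n$, $t_0+n+1$ and $t_0+n-\Delta$. A stable controller is *exact* if every infinite faithful run also satisfies
$$\mathrm{hint}(q_n)=a_{n-\Delta+L}\qquad\text{for all }n\ge0 .$$
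So the hint predicts what will be read at the site $\Delta$ places back, when the run next arrives there.

**Lemma 3.** *If a ring has an exact controller, then a tile set with $O(|Q|)$ types builds it. If it has a stable controller without hints, then a tile set with $O(|Q|)$ types builds it with at most $\Delta$ cavities.*

The rest of this section proves Lemma 3.

### 4.3 The tile set

Every tile type has one *input* face, whose glue is the input glue of no other type. Apart from marks, its other glues are *outputs*, each matching the input of a specified type in the adjacent cell. For each state $q$ we create the following types.

- A *hub tile* $\mathrm{hub}(q)$, with outputs to the route tree and the active filler of $q$.
- The *route tree*, laid out by the next plan of $q$. For each $a\in\Gamma$, *route $a$* follows the writing wire through every rail except $\mathrm{out}(q)$, and then follows arm $a$ to the cell before the hub. There is one type for each distinct initial segment of these routes. The last type of route $a$ has an output to $\mathrm{hub}(\delta(q,a))$.
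- The *active filler*, laid out by the own plan of $q$. It is a spanning tree of the body with one type per cell, together with a leaf for each track cell and for each of the site's own rails. The end of its tail has an output to the plug of $q$.
- The *plug*, which sits in the hub cell $\Delta$ sites back and has an output to the passive filler of $q$.
- The *passive filler*, laid out by the old plan of $q$. It is a spanning tree of the body, together with a leaf for each track cell, for each rail of that site's *reader*, and for that site's own rail $\mathrm{hint}(q)$ if there is a hint. It starts no plug.

Body tiles carry the marks given by their plan. Every run with one transition is faithful, so the next plan of $q$ equals the own plan of $\delta(q,a)$, and the pieces fit together. There are $O(1)$ types per state.

**Observation 4.** *Suppose that a terminal assembly contains a tile $\rho$ of route $a$. Suppose that the rest of this route and the hub cell at its end contain only descendants of $\rho$ in the same route tree, or a hub tile attached to one. Then the hub cell contains such a hub tile.*

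Indeed, until arm $a$ joins another arm, no other type of the tree uses its cells, so route $a$ is present up to that point. From there on, any tile of the tree that lies on route $a$ has an output toward the next cell of route $a$. That cell is therefore occupied too.

### 4.4 Proof of correctness

Let $\alpha$ be any assembly. Direct each bond from output to input. Every tile has in-degree at most 1 and $\alpha$ is connected, so all tiles are reachable from a single *root*. To find one, follow bonds backward until reaching a source or a cycle. We ignore the bond into the root, if there is one, and regard $\alpha$ as a tree.

Suppose that the root is a filler tile or a plug. Then $\alpha$ lies within one active filler, its plug and its passive filler. The cell at the root's input is empty by Lemma 2(1), so $\alpha$ is not terminal. Next suppose that the root is a route tile and $\alpha$ has no hub tile. Then $\alpha$ lies within one route tree, and it is not terminal by Observation 4. In both cases $\alpha$ has bounded size.

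In the remaining case, the hub tiles form a single chain $\mathrm{hub}(q_0),\dots,\mathrm{hub}(q_\ell)$, because all routes of a route tree end at the same cell. Let $a_n$ be the route that leads from $\mathrm{hub}(q_{n-1})$ to $\mathrm{hub}(q_n)$. This defines a run.

*The run is faithful.* Suppose that it is faithful up to $q_{n-1}$. By stability, we can translate $\alpha$ and shift the numbering of the sites so that $\mathrm{hub}(q_i)$ lies at $H_i$ for $i<n$, and the route tree of $q_{n-1}$ lies on site $n$. If $m=r(n)\ge1$, then the path from $H_{m-1}$ to $H_m$ occupies every rail of site $n$ except $\mathrm{out}(q_{m-1})$. Hence $a_n=\mathrm{out}(q_{m-1})$.

Fix an infinite faithful extension of the whole run, and number the sites so that $t_0=0$. Since $H_L=H_0$, we have $\ell<L$. Besides its hub tiles, $\alpha$ can contain only

- route tiles of sites $0,\dots,\ell+1$,
- active fillers of sites $0,\dots,\ell$, and
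- plugs and passive fillers of sites $-\Delta,\dots,\ell-\Delta$.

All of these follow the true plans of their sites, so $\alpha$ lies inside the ring. In particular, all assemblies have bounded size and extend to terminal ones. From now on let $\alpha$ be terminal.

*The path gets nearly around: $\ell\ge L-\Delta-1$.* Suppose instead that $n=\ell+1<L-\Delta$. Then site $n$ has no plug and no filler, so its track and hub are unobstructed.

Its own rails can be obstructed only by the route tree or the passive filler of $r(n)$. Since $\ell-\Delta<r(n)<n$, that site has no passive filler, and its route tree leaves some rail $a$ free.

Now let $u$ be the reader of $n$, so that $n<u<L$. Site $u$ has no route tiles and no active filler. If it has a passive filler, that filler belongs to $q_{u-L+\Delta}$. Among the rails of $u$ it then occupies at most
$$\mathrm{hint}(q_{u-L+\Delta})=a_u=\mathrm{out}(q_{n-1}),$$
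by exactness and faithfulness. This is the one rail that the routes of site $n$ avoid. So route $a$ is unobstructed, and Observation 4 gives a further hub tile, a contradiction.

*The ring is filled.* The body cells of site $t$ can be occupied only by the filler that descends from the tile at $H_t$. Hence if $H_t$ is occupied, the body is full, and so is every cell into which that filler has an output.

We have $\ell\ge L-\Delta-1\ge\Delta-1$. So each site $t$ with $\ell<t<L$ receives a plug from site $t-L+\Delta$. Thus all hubs, bodies and tracks are full, and the marks are correct.

The rails of sites $0,\dots,\ell$ are full because of their active fillers. Let $\ell<t<L$. If $r(t)>\ell$, then the rails of $t$ are full because of the passive filler of $r(t)$. Otherwise $1\le r(t)\le\ell$, and the path through $r(t)$ occupies every rail of $t$ except $a_t$. Without hints, this leaves at most $\Delta$ cavities in total. With an exact controller we have $a_t=\mathrm{hint}(q_{t-L+\Delta})$, so the passive filler of $t$ has an output into that rail and it is occupied as well. ∎

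## 5 Self-Stabilizing Controllers

We now construct controllers that recover from an arbitrary start, in the spirit of self-stabilization [4].

### 5.1 Row machines

Let $\Gamma$ contain a blank $\square$. A *scanner* is a deterministic automaton with $O(1)$ states whose transitions may depend on the position in the word. Whatever a scanner computes from left to right, another computes from right to left, by keeping track of the map from states to outcomes.

A *row machine* of length $\lambda$ has $O(1)$ *modes*, each with a parity, and a nonempty set $W_\mu\subseteq\Gamma^\lambda$ for each mode $\mu$. A *configuration* is a pair $(\mu,w)$ with $w\in W_\mu$. A map $\mathrm{next}$ sends each configuration $(\mu,w)$ to a configuration $(\mu',w')$ of the opposite parity, subject to two conditions.

- **(M1)** Letter $i$ of $w'$ is determined by $\mu$, $i$, and letters $i-1,i,i+1$ of $w$.
- **(M2)** For each $\mu$, a scanner decides whether $w\in W_\mu$ and, if so, computes $\mu'$.

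Put $k=\lambda+6$. The *pass* on $(\mu,w)$ has steps $0,\dots,k-1$. It reads $w\square^6$ and writes $\square^6w'$, where both words are listed forward if $\mu$ is even and backward if $\mu$ is odd. Within a pass we number letters from 0 in this order. The string written by one pass, reversed, is the string read by the next.

The state after step $j$ consists of $\mu$, $j$, the state of the scanner (which stops after $\lambda$ letters), and the last seven symbols read in this pass. It determines the symbol written at step $j+1$, since letter $j-5$ of $w'$ depends only on letters $j-6,j-5,j-4$ of $w$. This defines $\mathrm{out}$; after the last step, $\mathrm{out}$ is $\square$. Let $Q$ be the set of states that occur in passes on configurations, so $|Q|=O(k)$.

The transition function performs the next step, starting a pass in mode $\mu'$ after step $k-1$. Before using the symbol read, it *filters* it. In the last six steps it treats every symbol as $\square$. In the other steps it keeps the symbol if the scanner can still accept after reading it, and otherwise substitutes a symbol for which it can. Thus $\delta$ maps $Q\times\Gamma$ into $Q$.

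**Lemma 5.** *Every infinite faithful run consists of a final part of the pass on some configuration $\kappa_0$, followed by complete passes on configurations $\kappa_1,\kappa_2,\dots$, where:*

1. *$\kappa_1$ has the same mode as $\mathrm{next}(\kappa_0)$, and their words agree in every letter that the first pass writes after step $j(q_0)$;*
2. *for $i\ge1$ we have $\kappa_{i+1}=\mathrm{next}(\kappa_i)$, and the filter changes nothing in the pass on $\kappa_{i+1}$.*

*Proof.* The state $q_0$ arises from a prefix of a word in some $W_\mu$. The filter completes this prefix to a word in $W_\mu$, which defines $\kappa_0$. The following pass has the mode of $\mathrm{next}(\kappa_0)$, and its filtered input defines $\kappa_1$. By faithfulness, its first $k-1-j(q_0)$ symbols are those written after step $j(q_0)$, in reverse order. They form a prefix of the string read in the pass on $\mathrm{next}(\kappa_0)$, so the filter keeps them. This gives (1). Every later pass reads the whole output of its predecessor, which gives (2). ∎

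### 5.2 A locally reversible counter

By Lemma 5(1), letters that a state is still going to write will be part of the true computation. To get exact hints, we therefore want to recover an old letter from a few nearby new ones. Binary notation does not allow this, because of long carries. We count instead by walking around a binary tree, a standard device in reversible computation [8].

Fix $d\ge2$. A *tour word* is a word $u\eta\square^{d-1-|u|}$ with $u\in\{0,1\}^*$ and $|u|\le d-1$. Here $\eta\in\{A,B,C\}$ if $|u|<d-1$, and $\eta=B$ if $|u|=d-1$. The letters $A,B,C$ stand for the three visits to an internal node $u$. List the $2^{d+1}-3$ tour words as $V(0),V(1),\dots$ in lexicographic order, with $A<0<B<1<C$. Omitting further blanks, consecutive words are related by
$$uA\square\to u0A,\qquad uB\square\to u1A,\qquad u0C\to uB\square,\qquad u1C\to uC\square,$$
where an $A$ or $C$ in the last position is written as $B$. Three facts follow.

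- Each letter of $V(b\pm1)$ is determined by the sign, its position, and the three nearest letters of $V(b)$.
- The parity of $b$ is that of $|u|$.
- A scanner can check that a word is a tour word $V(b)$, compute the parity of $b$, and compare $b$ with any $O(1)$ fixed numbers.

### 5.3 Bars

From here until the Appendix, $\Gamma=\{0,1,A,B,C,\square\}$, and $c$ is the constant of Lemma 2.

Let $m\ge4$ and let $p$ divide $m$. Consider the ring whose walk visits $(x,z)=(0,0),\dots,(m-1,0)$ and returns through $(m-1,1),\dots,(0,1)$. Write $x=ap+b$ with $b\in[p]$. The features of a row are $z$, the parity of $x$, and which of the equations
$$x=0,\qquad x=m-1,\qquad b=0,\qquad b=p-1$$
hold. They determine the parity of the row and the direction to the next row.

**Lemma 6.** *There is a constant $C_0$ with the following property. Let $X\ge4c$, $Y\ge C_0\log X$ and $2c\le Z<4c$, and let $p$ divide $m=\lfloor X/c\rfloor$. Then $O(Y)$ tile types build the box $[X]\times[Y]\times[Z]$, with any marks that are determined on each block by its height and the features of its row.*

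*Proof.* Take the ring above with $k=\lfloor Y/c\rfloor$, and lengthen the last blocks in each direction to fill the box. By Lemma 3 it suffices to give an exact controller with $O(k)$ states.

*The row machine.* Let $d=\lceil\log_2m\rceil$. Row $i$ has the word $w_i=V(a)V(b)$, padded with blanks to length $\lambda=k-6$. This is possible if $C_0$ is large enough. Its mode $\mu_i$ lists the features of rows $i-20,\dots,i+20$. The configurations are the pairs $(\mu_i,w_i)$. They are distinct, and we put $\mathrm{next}(\mu_i,w_i)=(\mu_{i+1},w_{i+1})$.

From one row to the next, each of the two tour words is kept, incremented, decremented, or replaced by $V(0)$ or $V(p-1)$. The features say which. So (M1) holds, and it also holds for the inverse step from $w_{i+1}$ to $w_i$. Given $z$, the modes $\mu_i$ and $\mu_{i+1}$ are determined by the parities of $a$ and $b$, and by comparing $a$ and $b$ with the numbers within distance 22 of the ends of their ranges. So (M2) holds.

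*Plans and hints.* Consider the state after step $j$ of the pass on $(\mu_i,w_i)$, and let $t=ik+j$. We give it the plans of sites $t$, $t+1$ and $t-\Delta$. These depend only on $j$ and the features of rows $i-13,\dots,i+11$. So, given $j$, they are determined by $\mu_i$, and also by $\mu_{i+1}$.

Its hint is the symbol read at site $t-\Delta$ when the machine runs correctly. For $2\le j<\lambda+2$, this is letter $j-2$ of $w_{i-2}$, and otherwise it is $\square$. By two inverse steps, it is determined by $j$, $\mu_i$ and letters $j-4,\dots,j$ of $w_i$. So it is a function of the state. By three inverse steps, it is also determined by $j$, $\mu_{i+1}$ and letters $j-5,\dots,j+1$ of $w_{i+1}$. Those letters are all written *after* step $j$.

*Exactness.* Take an infinite faithful run and apply Lemma 5. Write $\kappa_1=(\mu_{i+1},w_{i+1})$ and put $t_0=ik+j(q_0)$. From the pass on $\kappa_1$ onward, the states are those of rows $i+1,i+2,\dots$.

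The first pass may be that of a row other than $i$. However, its plans and hints are determined by the step, the mode of $\mathrm{next}(\kappa_0)$, and letters written after step $j(q_0)$. By Lemma 5(1), they equal the plans and hints of row $i$. So all plans are correct, and $\mathrm{hint}(q_n)$ is the correct symbol for site $t_0+n-\Delta$.

Finally, $n-\Delta+L\ge2k$. So $a_{n-\Delta+L}$ is read in the pass on $\kappa_2$ or later, and by Lemma 5(2) it is that same symbol. ∎

We call such a box a *bar*. We use bars in all orientations, and give different bars disjoint sets of glues, apart from the marks that join them.

## 6 Building Squares and Cubes

Finitely many values of $n$ can be handled with one tile type per cell, so let $n$ be large. Choose an even $p\ge4$ such that $\omega=pc$ satisfies $C_0\log n\le\omega=O(\log n)$. Let $\nu=\lfloor n/\omega\rfloor-1$.

**Proof of Theorem 1.** Let $n'\in\{n,n-2c\}$ and $2c\le Z<4c$. Split the *plate* $[n]\times[n']\times[Z]$ into the following bars of thickness $Z$:

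- a *spine* over $[0,\nu\omega)\times[0,\omega)$, running along the $x$-axis;
- congruent *teeth* over $[a\omega,(a+1)\omega)\times[\omega,n')$ for $a\in[\nu]$, running along the $y$-axis;
- an *end bar* over $[\nu\omega,n)\times[0,n')$, running along the $y$-axis.

All have width between $\omega$ and $2\omega$. By Lemma 6, each of the three kinds needs $O(\log n)$ tile types.

Build the spine with parameter $p$. Put one mark on the $+y$ faces of its cells $(a\omega,\omega-1,0)$. This is allowed, since they lie exactly in the rows with $b=0$ and $z=0$. Put a second mark on the $+x$ face of $(\nu\omega-1,0,0)$. Give the tooth and the end bar the matching mark at one corner. Two applications of Lemma 1 build the plate from $O(\log n)$ types. Taking $n'=n$ and $Z=h=2c$ proves the theorem. ∎

The spine and the end bar each occur once in the plate, so further marks on them pass to the plate.

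**Proof of Theorem 2.** Let $E=\lfloor n/(2c)\rfloor-1$. Take a plate $[n]^2\times[2c]$ as a floor. Mark the top faces of the cells $(2ce,0,2c-1)$ with $g$ for $0\le e<E$, and with $g'$ for $e=E$. On the spine, these cells lie exactly in the rows with $x$ even and $z=1$, and all carry $g$. The others lie in a single row of the end bar, which is identified by its features. So Lemma 6 allows these marks.

The rest of the cube consists of the congruent walls $[2ce,2ce+2c)\times[0,n)\times[2c,n)$ for $e<E$, and a last wall whose thickness $n-2cE$ lies in $[2c,4c)$. Each wall is a plate with $n'=n-2c$ and permuted axes. Give it the matching mark at the corner of its spine. Two more applications of Lemma 1 build the cube from $O(\log n)$ types. ∎

# Appendix

## A Building Arbitrary Shapes

This section proves Theorem 3. As in [6], we follow a Hamiltonian cycle of the doubled shape.

**The cycle.** Take the spanning tree of $S$ that contains an edge exactly when its ends are not connected by lexicographically earlier edges. Walking around this tree gives a Hamiltonian cycle $v_0,v_1,\dots$ of $S^{(2)}$. Undirected connectivity in an $N$-vertex graph is decidable in space $O(\log N)$ [10]. So successors and predecessors on this cycle are computable in space $O(s)$.

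Let $u_e=v_{e+1}-v_e$, and call $(u_{e-2},u_{e-1},u_e,u_{e+1})$ the *window* of $e$. By a window we always mean one that occurs for some $e$. Define a procedure $\Pi$ whose input is a window and an *address* of $2s+2$ bits.

1. If the address is not a vertex $v_e$ with the given window, replace it by the first vertex that is.
2. Replace the address $v_e$ by $v_{e+1}$, report $u_{e+2}$ in the first tape cell, and halt.

The universal machine runs $\Pi$ on $O(s)$ tape cells, including the program. So $\Pi$ halts within $P-3$ steps for some large even $P=2^{O(s)}$.

**The ring.** Its rows stand at $Pv_e+bu_e$ for $b\in[P]$. We call these $P$ rows *segment* $e$. The features of a row are its direction $u_e$, the parity of $b$, and whether $b=0$.

**The row machine.** We enlarge $\Gamma$ by a constant number of tape letters and take the corresponding $c$. A word consists of a clock $V(b)$ followed by a tape of $O(s)$ *arbitrary* letters, one track of which holds the address. A mode consists of a window, the parity of $b$, $\min(b,22)$ and $\min(P-1-b,22)$. Every window may be combined with every clock value.

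The map $\mathrm{next}$ increases $b$ modulo $P$ and acts on the rest as follows.

- If $b=0$, it keeps the address and rewrites the rest of the tape as the initial configuration of $\Pi$ for the current window.
- If $b>0$, it performs one step of the machine by a rule of radius 1. The rule leaves a halted tape unchanged and is defined arbitrarily on malformed tapes.
- If $b=P-1$, it also drops the first direction of the window and appends the reported one. If the result is not a window, it appends instead some direction for which it is.

Conditions (M1) and (M2) hold. The clock data in a mode and the last three entries of its window specify the features of the rows within distance 20. These give the plans. There are no hints.

**Stability.** Apply Lemma 5 to an infinite faithful run. From $\kappa_1$ on, the clock counts correctly. At its first return to 0 after $\kappa_1$, the procedure $\Pi$ starts properly and selects an index $e$ whose window is the current one. By induction, from then on the modes are those of segments $e,e+1,\dots$.

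Between $\kappa_1$ and that return, the window ends in $u_{e-2},u_{e-1},u_e$. So the modes specify the true features around the corresponding rows of segment $e-1$.

Finally, the plans in the first pass use only the features of rows within distance 13. The mode of $\kappa_0$ gives these rows the same features as the mode of $\mathrm{next}(\kappa_0)$, which is the mode of $\kappa_1$. Hence the controller is stable. By Lemma 3, the ring is built with $O(s)$ cavities from $O(s)$ tile types.

**The floor.** In each row with $b=0$, mark the $-y$ face of the cell with the smallest coordinates. By Lemma 1, we attach to each such mark the corner of a square plate of side $cP$ and thickness $h$, extending in the positive $x$ and $z$ directions. This costs $O(\log P)=O(s)$ further types. The plates tile $S^{(2cP)}$, and segment $e$ lies above the plates of $v_e$ and $v_{e+1}$. Renaming the axes and translating gives the theorem with $m=2cP$. ∎

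## B Directed Systems Need Linearly Many Tile Types

This section proves Theorem 4. Assume $n\ge2$ and let $\alpha$ be the terminal assembly. Every assembly has a translate contained in $\alpha$. We identify the tiles of $\alpha$ with their cells, and connectivity always refers to the binding graph.

### B.1 Caps

A *cap* is an assembly to which tiles can attach at exactly one empty cell, its *base*. A cap $K\subset\alpha$ with base $p$ is a component of $\alpha-p$, and $\alpha\setminus K$ is connected. A *twin pair* is a pair of caps $K$ and $K+v$, with $v\ne0$, that are both contained in $\alpha$.

**Lemma 7.** *Let $f$ be a function on the tiles of $\alpha$ such that $f(\xi)=f(\xi+v)$ for every twin pair $K,K+v$ and every $\xi\in K$. Then $f(\xi)$ depends only on the type of $\xi$.*

*Proof.* Suppose not. Then the occurrences of some type split into nonempty sets $P_1$ and $P_2$ on which $f$ has no common value. For an assembly $K$ with that type at the origin, let
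$$E(K)=\{\xi:K+\xi\subseteq\alpha\}.$$
This set is nonempty. Choose $K$ of maximum size such that $E(K)$ meets both $P_1$ and $P_2$.

If $K'$ is obtained from $K$ by one attachment, then $E(K')$ lies within a single $P_i$. Give the attachment color $i$. Both colors occur, since each copy of $K$ in $\alpha$ is a proper part of $\alpha$ and so binds to another tile of it.

Two attachments at different cells can be made together, and the result has a copy in $\alpha$. So they have the same color. Therefore attachments of colors 1 and 2 use the same cell, and an attachment at any other cell would need both colors. Hence $K$ is a cap. Its copies at a point of $P_1$ and at a point of $P_2$ form a twin pair, contradicting the hypothesis. ∎

**Observation 8.** *Two caps $K,K'\subset\alpha$ are nested, or are disjoint, or together cover $\alpha$.*

Let their bases be $p$ and $p'$. If $p'\notin K$, then $K$ lies in one component of $\alpha-p'$, so it is inside $K'$ or disjoint from it. The case $p\notin K'$ is symmetric. Otherwise the connected set $\alpha\setminus K$ avoids $p'$ and contains $p\in K'$, so it lies in $K'$.

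### B.2 Large caps

Call a cap *small* if it has fewer than $|\alpha|/2$ tiles, and *large* otherwise. Two small caps in $\alpha$ are nested or disjoint.

Let $K,K+v$ be a twin pair of large caps. They are not nested, so by Observation 8 and their sizes they cover $\alpha$. The sets
$$F=\alpha\setminus K,\qquad G=\alpha\setminus(K+v)$$
are therefore connected and disjoint. The set $F$ contains every tile $\xi$ with $\xi+v\notin S$, and $G$ contains every tile $\xi$ with $\xi-v\notin S$.

**Lemma 9.** *After possibly exchanging the $x$- and $y$-axes, every twin pair of large caps has $v_y=0$.*

*Proof.* If $v_x$ and $v_y$ were both nonzero, some corner of $[n]^2\times\{0\}$ would lie in both $F$ and $G$. So it suffices to rule out one pair with $v_x\neq0$ together with another pair, with sets $F',G'$, for which $v'_y\ne0$.

In that case $F$ and $G$ contain the two sides $x=0$ and $x=n-1$ of the square, one each. Likewise $F'$ and $G'$ contain the other two sides. So each of $F'$ and $G'$ is connected and meets both $F=\alpha\setminus K$ and $G\subseteq K$. Each of them therefore contains the base of $K$, contradicting their disjointness. ∎

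Since $v_y=0$, repeatedly adding $v$ or $-v$ to a tile shows that $F$ and $G$ each meet every plane $y=0,\dots,n-1$.

### B.3 Proof of Theorem 4

For a tile $\xi$, let $D(\xi)$ be the smallest small cap in $\alpha$ that contains it, or $\alpha$ itself if there is none. Define
$$f^+(\xi)=\max_{\zeta\in D(\xi)}(\zeta_y-\xi_y),\qquad f^-(\xi)=\max_{\zeta\in D(\xi)}(\xi_y-\zeta_y).$$

We check that both functions satisfy the hypothesis of Lemma 7. Let $K,K+v$ be a twin pair and let $\xi\in K$.

Suppose that $D(\xi)\subseteq K$. Then $D(\xi)+v$ is a small cap in $\alpha$ containing $\xi+v$, so $D(\xi+v)\subseteq D(\xi)+v\subseteq K+v$. Translating back gives the opposite inclusion. Thus $D(\xi+v)=D(\xi)+v$, and the values agree. The case $D(\xi+v)\subseteq K+v$ is symmetric.

If neither case holds, then $K$ is large. By Observation 8, $D(\xi)\supseteq F$ and $D(\xi+v)\supseteq G$. Both sets then meet the planes $y=0$ and $y=n-1$. Since $v_y=0$, the values agree again.

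So $f^+$ and $f^-$ depend only on the tile type. Choose a tile $o$ whose removal splits some spanning tree of $\alpha$ into pieces of size at most $|\alpha|/2$. A cap containing $o$ contains everything outside the piece that holds its base, so it is large.

By symmetry, assume $o_y\le(n-1)/2$. Take a simple path in $\alpha$ from $o$ to a tile $\zeta$ with $\zeta_y=n-1$. The path can enter a small cap only through its base, and then it cannot leave. So every tile $\xi$ of the path has $\zeta\in D(\xi)$, and
$$f^+(\xi)=n-1-\xi_y .$$
This takes at least $(n+1)/2$ values along the path. Hence $|T|\ge(n+1)/2$. ∎
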